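\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,latexsym,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\proof}[1][]{\noindent{\it Proof#1: }}
\newcommand{\qed}{\hspace*{\fill} $\Box$ \vspace{3mm}}
\newcommand{\br}{\operatorname{Br}}
\newcommand{\s}{\sigma}

\begin{document}

\title{Powers of band generators and\\ squares in reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\"onne proved that powers of the band generators of the braid group,
with exponents at least $3$, satisfy no relations beyond the obvious
commutations. We give a short proof. It follows one segment of four
letters through the action on the universal Coxeter group, and a count
of letters shows that the rest of the word cannot interfere.

We also give a short proof of his presentation for the exponents $1$ and $2$.
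\end{abstract}

\section{Introduction}

Crisp and Paris \cite{cp} settled a conjecture of Tits by showing that proper
powers of the standard generators of an Artin group generate a right-angled
Artin group. L\"onne \cite{loe} took up the same question for the
\emph{band generators} of the braid group $\br_n$.

Number the vertices of a convex polygon by $1,\dots,n$ and write $ij=ji$ for
the \emph{chord} joining $i$ and $j$, sides included. Two different chords
are disjoint, or share an endpoint, or cross. The presentation of Birman, Ko
and Lee \cite{bkl} has one generator $a_\tau$ for each chord $\tau$:
$$
\br_n=\left\langle\, a_\tau \,\left|
\begin{array}{cl}
a_\rho a_\tau=a_\tau a_\rho & \text{if $\rho,\tau$ are disjoint}\\
a_{ij}a_{ik}=a_{ik}a_{jk}=a_{jk}a_{ij} & \text{if } i<j<k
\end{array}
\right.\right\rangle .
$$
Given a symmetric matrix $M=(m_{ij})$ of non-negative integers, let
$E_M\subset\br_n$ be generated by the elements $b_\tau=a_\tau^{m_\tau}$ with
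$m_\tau\neq0$. These groups go back to Kluitmann's work on stabilisers for
the Hurwitz action, cf.\ \cite{loe}. The matrix is \emph{of large type} if
no $m_\tau$ equals $1$ or $2$.

Our main purpose is a simple proof of the principal result of \cite{loe}.

\begin{thm}[L\"onne]
\label{large}
If $M$ is of large type, then $E_M$ is the right-angled Artin group
$$
\big\langle\, b_\tau,\ m_\tau\neq0 \ \big|\
b_\rho b_\tau=b_\tau b_\rho \text{ if } a_\rho a_\tau=a_\tau a_\rho\,\big\rangle .
$$
\end{thm}

Koberda \cite{ko} later showed that sufficiently high powers of Dehn twists
along distinct curves always generate a right-angled Artin group, and Seo
\cite{seo} and Runnels \cite{ru} gave explicit bounds. These do not reach the
exponent $3$, and we know of no proof of theorem \ref{large} besides the
original one.

That proof argues backwards, on the model of \cite{cp}: from a long subword in
the image of a letter it infers how an expression for the braid must end. It
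controls the entire word, by means of a factorisation into dihedral pieces
and length estimates for the `critical' pieces, and it uses a calculus of
elementary operations on expressions. We argue forwards and watch a single
segment. All the control of cancellation that we need comes from one remark:
if neither an automorphism nor its inverse can increase a count, then the
count is invariant.
\\

The second theorem of \cite{loe} concerns the exponents $1$ and $2$. Here we
abbreviate $c_\tau=b_\tau^{2/m_\tau}$, so that $c_\tau=a_\tau^2$ in $\br_n$.

\begin{thm}[L\"onne]
\label{small}
Suppose that all $m_\tau\in\{1,2\}$, and that $m_{ij}=m_{jk}=1$ implies
$m_{ik}=1$ for distinct $i,j,k$. Then $E_M$ is presented by the generators
$b_\tau$ and the following relations. In the last three, $i,j,k$ are in
cyclic order and $(x,y,z)=(b_{ij},b_{ik},b_{jk})$.
\begin{center}
\begin{tabular}{rll}
i) & $b_\rho$ commutes with $b_\tau$ & if $\rho,\tau$ are disjoint,\\
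ii) & $b_{jl}$ commutes with $c_{kl}b_{ik}c_{kl}^{-1}$ & if $i<j<k<l$,\\
iii) & $xy=zx,\ \ xyz=yzx$ & if $m_{ij}=1$, $m_{ik}=m_{jk}=2$,\\
iv) & $xyz=yzx=zxy$ & if $m_{ij}=m_{ik}=m_{jk}=2$,\\
v) & $xy=yz=zx$ & if $m_{ij}=m_{ik}=m_{jk}=1$.
\end{tabular}
\end{center}
\end{thm}

Other presentations of these groups are due to Manfredini \cite{manf}; for
the pure braid group compare \cite{ar,mm}. We replace the table of combing
relations and the coset enumeration of \cite{loe} by one normality lemma.
\\

Section 2 contains the complete proof of theorem \ref{large}. Section 3, which
is independent of it, proves theorem \ref{small}. The last section comments on
the bound $3$.

\section{Matrices of large type}

The action used below, formula \eqref{act} and the threshold of four letters
come from \cite{loe}, and the idea of detecting twists by squares from
\cite{cp}. For chords that meet, proposition \ref{pass} is equivalent to
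\cite[Prop.~2.2]{loe} applied to the inverse braid; our contribution is its
direct proof by counting. The last step is the ping-pong argument of Crisp
and Farb, cf.\ \cite[Lemma~3.1]{ko}. No result of these papers is assumed.

Let $W=\langle s_1,\dots,s_n\,|\,s_i^2\rangle$. Every element of $W$ has a
unique \emph{reduced word}, that is, a word without equal neighbours. It is
reached from any word for the element by cancelling equal neighbours in any
order. Artin's action on the free group induces a right action of $\br_n$ on
$W$ by automorphisms, in which $\s_j=a_{j\,j+1}$ maps $s_j$ to
$s_js_{j+1}s_j$ and $s_{j+1}$ to $s_j$, and fixes the other letters.

For a chord $\tau=jk$ with $j<k$ put $u=s_js_k$. Then for every integer $m$
\begin{equation}
\label{act}
(s_i)a_\tau^m=
\begin{cases}
u^ms_i & \text{if } i\in\{j,k\},\\
u^ms_iu^{-m} & \text{if } j<i<k,\\
s_i & \text{otherwise.}
\end{cases}
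\end{equation}
Indeed $a_\tau=\gamma\s_j\gamma^{-1}$ with $\gamma=\s_{k-1}\cdots\s_{j+1}$,
and $\gamma$ takes $s_j$, $s_k$ and $s_ks_is_k$ ($j<i<k$) to $s_j$, $s_{j+1}$
and $s_{i+1}$. So $a_\tau$ maps $s_j$ to $s_js_ks_j$ and $s_k$ to $s_j$, and it
fixes these $s_ks_is_k$ as well as the letters $s_i$ with $i<j$ or $i>k$. This
gives \eqref{act} for $m=1$, and then for all $m$ since $u$ is fixed.

\paragraph{Definition}
We call $s_j,s_k$ the \emph{$\tau$-letters} and all other letters
\emph{foreign}. An element of $W$ \emph{has a $\tau$-square} if its reduced word
has $s_js_ks_js_k$ or $s_ks_js_ks_j$ as a segment of consecutive letters.

\begin{prop}
\label{count}
Substitute \eqref{act} into the reduced word of $w\in W$ and reduce the result.
Then no foreign letter is ever cancelled. In particular, a reduced segment
with foreign first and last letter, present at any stage, survives in the
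reduced word of $(w)a_\tau^m$.
\end{prop}

\proof
The substitution preserves the number of foreign letters, so no power of
$a_\tau$ can increase their number in a reduced word. If one were cancelled,
the number would drop, and $a_\tau^{-m}$ could not lead back to $w$. The second
claim follows, since a reduced segment can only be shortened at its ends.
\qed

\begin{prop}
\label{pass}
Let $\rho\neq\tau$ be chords, let $|m|\geq3$, and let $w$ have a $\rho$-square.
Then $(w)a_\tau^m$ has a $\rho$-square if $\rho$ and $\tau$ are disjoint, and a
$\tau$-square otherwise.
\end{prop}

\proof
Write $\rho=il$ with $s_i$ foreign to $\tau$. The substitution replaces $s_i$
by $vs_iv^{-1}$, where $v=1$ or $v=u^m$.

If the chords are disjoint, it replaces $s_l$ by $vs_lv^{-1}$ with the same
$v$. So the $\rho$-square $q$ turns into $vqv^{-1}$, and $q$ survives by
proposition \ref{count}.

Otherwise consider the segment $s_is_ls_i$ of the square. It turns into
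$v\,s_i\,x\,s_i\,v^{-1}$, where by \eqref{act}
$$
x\;=\;v^{-1}\cdot(s_l)a_\tau^m\cdot v\;=\;
\begin{cases}
u^{\pm m}s_l & \text{if $l$ is an endpoint of $\tau$,}\\
u^{\pm m}s_lu^{\mp m} & \text{if $\rho$ crosses $\tau$.}
\end{cases}
$$
Reduce $x$ first. The result ends with a $\tau$-letter and begins with at least
$2|m|-1\geq5$ of them. Hence $s_ixs_i$ is reduced and contains a $\tau$-square,
and it survives by proposition \ref{count}.
\qed

\proof[ of theorem \ref{large}]
Let $G$ be the group with generators $b_\tau$, $m_\tau\neq0$, in which
generators on disjoint chords commute. It maps onto $E_M$ and so acts on $W$.
The relations of the theorem include those of $G$ and hold in $E_M$, so it
suffices to show that every $g\neq1$ in $G$ acts non-trivially.

Write $g=b_{\tau_1}^{p_1}\cdots b_{\tau_\ell}^{p_\ell}$ with $\ell$ minimal.
The $\nu$-th factor acts as a power $a_{\tau_\nu}^m$ with $|m|\geq3$. Take a
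$\tau_1$-letter $s$, and let $w_\nu$ be its image under the first $\nu$
factors. By \eqref{act}, $w_1$ has a $\tau_1$-square. Let $\mu$ be the largest
index such that $w_\mu$ has a $\tau_\mu$-square.

We show successively for $\nu=\mu+1,\dots,\ell$ that $\tau_\nu$ is disjoint from
$\tau_\mu$ and that $w_\nu$ has a $\tau_\mu$-square. First,
$\tau_\nu\neq\tau_\mu$, for otherwise the $\mu$-th factor could be moved past
the intermediate ones and merged with the $\nu$-th, against the choice of
$\ell$. So proposition \ref{pass} applies to the $\tau_\mu$-square of
$w_{\nu-1}$. By the choice of $\mu$, the element $w_\nu$ has no
$\tau_\nu$-square. Hence the two chords are disjoint and $w_\nu$ has a
$\tau_\mu$-square.

Thus $(s)g=w_\ell$ has a square, and so differs from $s$.
\qed

\section{Subgroups which preserve a partition}

Now let $M$ be as in theorem \ref{small}, and let $G$ be the group presented
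there. The condition $m_{ij}=1$ divides $\{1,\dots,n\}$ into classes. Let
$S\subset S_n$ be the product of their symmetric groups.

As usual for a group extension, we treat the pure braids and the quotient $S$
separately. We use the Coxeter presentation of the symmetric groups and
Artin's combing theorem \cite{ar}, \cite[\S1.3]{kt}: for each $r$ the braids
$a_{1r}^2,\dots,a_{r-1\,r}^2$ freely generate a free group $V_r$, and every pure
braid is uniquely a product $v_2\cdots v_n$ with $v_r\in V_r$.

\paragraph{Definition}
A \emph{triangle} is a triple of chords $(ij,ik,jk)$ with $i,j,k$ in cyclic
order.
\medskip

Cyclic shifts of a triangle are triangles, and they leave the equations iv)
and v) unchanged.

\begin{lemma}
\label{triple}
In any group, if $(x,y,z)$ satisfies the equations v), then $(x,y^2,z^2)$
satisfies iii). If $(x,y,z)$ satisfies iii), then $(x^2,y,z)$ satisfies iv).
\end{lemma}

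\proof
In the first case $xyx^{-1}=z$, so $xy^2=z^2x$. With $\delta=xy=yz=zx$ we have
$\delta z=x\delta$ and $\delta x=y\delta$, hence
$xy^2z^2=\delta^2z=y\delta^2=y^2z^2x$. In the second case $x$ commutes with
$yz$, and $zx^2y=(zx)(xy)=(xy)(zx)=x^2yz$.
\qed

The band generators satisfy v) on every triangle, so by the lemma the
relations iii)--v) hold in $E_M$. Relation i) is clear. For $i<j<k<l$,
conjugation by $a_{kl}$ takes the commuting elements $a_{jk}$ and
$a_{il}=a_{kl}a_{ik}a_{kl}^{-1}$ to $a_{jl}$ and $a_{kl}^2a_{ik}a_{kl}^{-2}$,
which gives ii). Thus there is a surjection $\varphi:G\to E_M$.

The number of exponents $1$ on a triangle $(\tau,\rho,\rho')$ is $0$, $1$ or
$3$. So the lemma, applied after a cyclic shift if necessary, also shows that
in $G$
\begin{equation}
\label{tri}
(b_\tau,c_\rho,c_{\rho'})\ \text{ satisfies iii) if $m_\tau=1$, and iv) if $m_\tau=2$.}
\end{equation}
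Let $H\subset G$ be generated by all $c_\rho$, and let $U_r\subset H$ be
generated by the $c_{ir}$ with $i<r$.

\begin{lemma}
\label{normal}
Every $b_\tau$ normalises $H$. It normalises $U_r$ if both endpoints of $\tau$
are less than $r$.
\end{lemma}

\proof
Let $K$ be the subgroup in question and $c_\rho$ one of its generators. We show
that $b_\tau^{\pm1}c_\rho b_\tau^{\mp1}\in K$. This is clear if $\rho,\tau$ are
equal or disjoint.

If they share one endpoint, they are sides of a triangle. Let $(x,y,z)$ be its
triple as in \eqref{tri}, so that $x=b_\tau$, $c_\rho\in\{y,z\}$ and $y,z\in K$.
Conjugation by $x$ fixes $yz$ and takes $y$ to $z$ or to $z^{-1}yz$. Either of
these generates $\langle y,z\rangle$ together with $yz$. So $x$ normalises
$\langle y,z\rangle$.

If they cross, then $\{\rho,\tau\}=\{ik,jl\}$ with $i<j<k<l$, where $l=r$ in
the case $K=U_r$. So $c_{kl}\in K$, and by the previous case
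$b_\tau^{\pm1}c_{kl}b_\tau^{\mp1}\in K$. By ii), $b_\tau$ commutes with
$c_{kl}c_\rho c_{kl}^{-1}$ or with $c_{kl}^{-1}c_\rho c_{kl}$, and the claim
follows.
\qed

\proof[ of theorem \ref{small}]
By lemma \ref{normal} every $h\in H$ is a product $h_2\cdots h_n$ with
$h_r\in U_r$. If $\varphi(h)=1$, the combing theorem gives $\varphi(h_r)=1$ for
all $r$, and then $h_r=1$ because $\varphi$ maps the generators of $U_r$ to a
basis of $V_r$. So $\varphi$ is injective on $H$.

The quotient $G/H$ is generated by the images $t_\tau$ of the $b_\tau$ with
$m_\tau=1$, and $t_\tau^2=1$. By i) and ii) two of them commute if their chords
have no common endpoint, and v) gives
$t_{ik}=t_{ij}t_{jk}t_{ij}=t_{jk}t_{ij}t_{jk}$ for $i<j<k$ in one class.
Hence the $t_{ij}$ with $i,j$ consecutive in their class generate $G/H$ and
satisfy the Coxeter relations of $S$. Therefore $|G/H|\leq|S|$, and the
surjection $G/H\to S$ given by the permutation of a braid is bijective. It
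follows that $\ker\varphi\subset H$, so $\ker\varphi$ is trivial.
\qed

\section{Further remarks}

The bound $3$ in theorem \ref{large} cannot be lowered in general. For $n=3$ no
two different band generators commute, but their squares satisfy iv). Our proof
shows that only common endpoints require this bound.

\begin{prop}
Theorem \ref{large} remains true if $m_\tau=2$ is admitted for those chords
$\tau$ which share no endpoint with another chord of non-zero exponent.
\end{prop}

\proof
If $\rho$ and $\tau$ have no common endpoint, the proof of proposition
\ref{pass} needs only $|m|\geq2$, since $u^{\pm m}$ has $2|m|$ letters. In the
proof of the theorem choose the $\tau_1$-letter $s$ such that $u^ms$ has
reduced length $2|m|+1$. Then $w_1$ still has a $\tau_1$-square, and the rest
is unchanged.
\qed

\end{document}
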